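\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\title[Projectively equivalent sub-Riemannian metrics]{A short proof of the
product structure theorem for projectively equivalent sub-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that two non-conformal sub-Riemannian metrics on a bracket generating
distribution have the same unparameterized geodesics. Jean, Maslovskaya and
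Zelenko proved that the flow of normal extremals then has a nontrivial
quadratic integral, and that the nilpotent approximation at a generic point is
a product, on which the two metrics form a Levi-Civita pair with constant
coefficients. We give a short proof of both theorems. It uses one linear
differential equation, written along one geodesic at a time. Hilbert's basis
theorem, applied to the derivatives of this equation, leads to the integral. A
rescaling of the same equation gives the product structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two Riemannian metrics can share their unparameterized geodesics without being
proportional. Levi-Civita \cite{LC} described all such pairs near generic
points: the variables separate, and the geodesic flow has extra quadratic
integrals. Zelenko \cite{Z} obtained the corresponding classification on
contact and quasi-contact distributions. For arbitrary distributions, Jean,
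Maslovskaya and Zelenko \cite{JMZ} showed that a part of each phenomenon
survives. The aim of this paper is to prove their two theorems in a simpler way.

Throughout, $M$ is a connected smooth manifold of dimension $n$, $D$ is a
bracket generating distribution of rank $m$, and $g_1,g_2$ are smooth
sub-Riemannian metrics on $D$. If $m=1$, then all metrics are conformal, so we
assume $m\ge2$. A \emph{geodesic} is the projection of a normal or abnormal
Pontryagin extremal.

\begin{Def}
The metrics $g_1,g_2$ are \emph{projectively equivalent} if each point has a
neighborhood in which their geodesics agree up to reparameterization. A metric
is \emph{conformally projectively rigid} if only metrics conformal to it can be
projectively equivalent to it.
\end{Def}

Let $S$ be the \emph{transition operator}, defined on $D$ by
$g_2=g_1(S\,\cdot,\cdot)$, and let $\sigma_1,\dots,\sigma_N$ be its distinct
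eigenvalues. Let $D=D^1\subset D^2\subset\cdots$ be the flag given by
$D^{k+1}=D^k+[D,D^k]$. A point is \emph{stable} if $N$ and all the dimensions
$\dim D^k$ are constant near it. Stable points form an open dense subset of $M$.

Denote by $h$ the Hamiltonian of $g_1$. For $\lambda\in T^*M$ let
$v(\lambda)\in D$ be the vector with $g_1(v(\lambda),\cdot)=\lambda|_D$, and set
\[
P(\lambda)=g_2\bigl(v(\lambda),v(\lambda)\bigr).
\]
The first result is \cite[Theorem 1.4 and Proposition 4.5]{JMZ}, where the
integral is constructed near stable points. Its extension across the other
points is a small addition.

\begin{Theorem}\label{th:integral}
Let $g_1,g_2$ be projectively equivalent and not conformal. Over the set of
stable points, the function
\begin{equation}\label{eq:F}
F=(\sigma_1\cdots\sigma_N)^{-\frac{2}{N+1}}\,P
\end{equation}
is an integral of the flow of normal extremals of $g_1$. It is quadratic on the
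fibers and is not proportional to $h$. Moreover, every simply connected open
subset of $M$ carries a smooth function $\kappa>0$ such that $\kappa P$ is an
integral with these properties.
\end{Theorem}

The second result needs the following notions from \cite{JMZ}.

\begin{Def}\label{def:LC}
A distribution has a \emph{product structure} if, in some local coordinates, it
is a product $D_1\times\dots\times D_N$ of $N\ge2$ bracket generating
distributions on spaces $\R^{n_\ell}$, $n_\ell\ge1$. Two metrics on it form a
\emph{Levi-Civita pair with constant coefficients} if in such coordinates they
are
\[
\sum_\ell\gamma_\ell\,\bar g_\ell
\qquad\text{and}\qquad
\sum_\ell\alpha_\ell^2\gamma_\ell\,\bar g_\ell ,
\]
where $\bar g_\ell$ is a metric on $(\R^{n_\ell},D_\ell)$ and, for some distinct
positive constants $\beta_\ell$, we have
$\alpha_\ell^2=\beta_\ell\prod_k\beta_k$ and
$\gamma_\ell=\prod_{k\ne\ell}|\beta_k^{-1}-\beta_\ell^{-1}|$.
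\end{Def}

\begin{Theorem}[{\cite[Theorems 1.5 and 7.1]{JMZ}}]\label{th:main}
Let $g_1,g_2$ be projectively equivalent and not conformal. At every stable
point, and hence on an open dense subset of $M$, the nilpotent approximation
$\hat D$ of $D$ has a product structure, and the nilpotent approximations
$\hat g_1,\hat g_2$ form a Levi-Civita pair with constant coefficients. The
factors correspond to the eigenspaces of $S$.
\end{Theorem}

Since stable points are dense, this has an immediate consequence.

\begin{Coro}
If the nilpotent approximation of $D$ has no product structure at the points of
some nonempty open set, then every metric on $D$ is conformally projectively
rigid.
\end{Coro}

The genericity theorems of \cite{JMZ} are derived from these two theorems by
separate arguments, which we do not repeat. Theorem~\ref{th:main} is also an
input to the classification results in step $2$ of Lin and Zelenko \cite{LZ} and
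of Sinkule and Zelenko \cite{SZ}. Conformal pairs are studied in
\cite{JMZ2,SZ}.

The proof in \cite{JMZ} uses Jacobi curves to construct an orbital
diffeomorphism between the two extremal flows. It then shows that the
components of this map solve an infinite algebraic system of full rank, and
studies that system by Cramer's rule and by the weighted degrees of its minors.
None of these steps is needed here. Apart from classical facts, we quote one
general theorem, also quoted in \cite{JMZ}: a generic normal geodesic is not
abnormal (Theorem~\ref{th:ample}).

Here is the plan. A non-abnormal geodesic of $g_1$ has a normal lift for $g_2$,
and this lift solves a linear equation (Section~\ref{se:prelim}). We never need
to know how the lift depends on the geodesic. In Section~\ref{se:div} we
differentiate the equation repeatedly and eliminate the lift by Hilbert's basis
theorem. It follows that $P$ divides its derivative along the flow, and this
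gives the integral. In Section~\ref{se:nilp} we rescale the equation. In the
limit the lift is, up to a common factor, $\sigma_\ell$ times the original
covector on the subalgebra generated by the $\ell$th eigenspace. This forces
the sum of these subalgebras to be direct. These two sections prove the local
statements established in \cite{JMZ}. Section~\ref{se:global} adds that
projectively equivalent metrics which are conformal on an open set are
conformal everywhere, so that the hypothesis of non-conformality may be read
globally.

Several ingredients come from earlier work. The divisibility condition and the
relations of Lemma~\ref{le:relations} are due to Zelenko \cite{Z}; we rederive
them. The idea of following the order of the pole along $P=0$ under repeated
differentiation is from \cite[Proposition 4.2]{JMZ}, and the factor-by-factor
comparison of the two covectors is from \cite[Theorem 6.2]{JMZ}. Rescaling the
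Hamiltonian system is a standard device, see \cite{ABR}. Using integrals to
spread information along geodesics follows the Riemannian work of Matveev and
Topalov \cite{TM}. The simplification comes from the Noetherian elimination and
from passing to the limit in the differential equation itself.

\section{Preliminaries}\label{se:prelim}

In Sections~\ref{se:prelim}--\ref{se:nilp}, $U$ is a small connected open set of
stable points in which $g_1$ and $g_2$ have the same geodesics up to
reparameterization.

\subsection{Extremals in an adapted frame}

On $U$ the eigenvalues and eigenspaces of $S$ are smooth. Choose a
$g_1$-orthonormal frame $X_1,\dots,X_m$ of $D$ with $SX_i=s_iX_i$. Each $s_i$ is
one of the functions $\sigma_\ell$. Complete it to a frame $X_1,\dots,X_n$ of
$TU$ with weights $w_1\le\dots\le w_n$, such that $D^k$ is spanned by the $X_j$
with $w_j\le k$. Write $[X_i,X_j]=\sum_kc_{ij}^kX_k$. Then
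\begin{equation}\label{eq:weights}
c_{ij}^k=0\qquad\text{if } i\le m \text{ and } w_k>w_j+1 .
\end{equation}

We identify a covector $\lambda$ with the column $u\in\R^n$ of its components
$u_j=\langle\lambda,X_j\rangle$. For $\xi\in\R^n$ we set
$\bar\xi=(\xi_1,\dots,\xi_m)$. Thus $h=\frac12\sum_{i\le m}u_i^2$ and
$P=\sum_{i\le m}s_iu_i^2$. Define an $n\times n$ matrix $\Omega$ and a vector
$f\in\R^n$, both functions of $(x,\bar u)$, by
\[
\Omega_{jk}=\sum_{i\le m}u_i\,c_{ij}^k(x),
\qquad
f_j=\frac12\sum_{i\le m}X_j(s_i)\,u_i^2 .
\]
The normal extremals of $g_1$ are the solutions of
\begin{equation}\label{eq:normal}
\dot x=\sum_{i\le m}u_iX_i(x),\qquad \dot u=\Omega u .
\end{equation}
The curve $x(\cdot)$ is \emph{abnormal} on an interval if there is a nonzero
solution on this interval of
\begin{equation}\label{eq:abnormal}
\dot\xi=\Omega\xi,\qquad \bar\xi=0 .
\end{equation}
This property depends neither on the metric nor on the parameterization. See
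\cite{ABB} for these standard facts.

We denote by $\delta=\vec h$ the derivative along the flow \eqref{eq:normal}. It
preserves the ring of smooth functions on $T^*U$ that are polynomial in $u$.

\subsection{Non-abnormal geodesics}

We use the following consequence of the existence of ample geodesics, which
rests on Agrachev's theorem \cite{A}. It concerns a single metric.

\begin{Theorem}[{\cite[Propositions 3.6 and 5.23]{ABR}}]\label{th:ample}
At any point $q$ of a sub-Riemannian manifold there is an open dense set of
covectors whose normal geodesic is nonconstant and, for all small $T>0$, is not
abnormal on $[0,T]$.
\end{Theorem}

Projective equivalence enters only through the next lemma.

\begin{Lemma}\label{le:lift}
Let $(x,u)$ solve \eqref{eq:normal} on $[0,T]$, where $x(\cdot)$ lies in $U$, is
nonconstant and is not abnormal. Then there is a smooth curve
$\varphi:[0,T]\to\R^n$ such that
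\begin{equation}\label{eq:lift}
\dot\varphi=\Omega\varphi+\frac{f}{\sqrt P},
\qquad
\bar\varphi=\frac{S\bar u}{\sqrt P}.
\end{equation}
\end{Lemma}

\begin{proof}
A reparameterization of $x(\cdot)$ is a geodesic of $g_2$. It is not abnormal,
so it is normal. After multiplying its lift $\varphi$ by a nonzero constant, we
may take the parameter to be the $g_2$-arclength $\tau$, with
$d\tau/dt=\sqrt P$. Hamilton's equations for
$\frac12\sum_{i\le m}\varphi_i^2/s_i$ are
\[
\frac{dx}{d\tau}=\sum_{i\le m}\frac{\varphi_i}{s_i}X_i,
\qquad
\frac{d\varphi_j}{d\tau}
=\sum_{i\le m}\sum_{k\le n}\frac{\varphi_i}{s_i}\,c_{ij}^k\varphi_k
+\frac12\sum_{i\le m}X_j(s_i)\Bigl(\frac{\varphi_i}{s_i}\Bigr)^2 .
\]
The first gives $\varphi_i/s_i=u_i/\sqrt P$ for $i\le m$. Substituting this in
the second and multiplying by $\sqrt P$ gives \eqref{eq:lift}.
\end{proof}

\section{First divisibility and consequences}\label{se:div}

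\subsection{First divisibility}

\begin{Prop}\label{pr:div}
On each fiber $T_q^*M$, $q\in U$, the polynomial $P$ divides $\delta P$.
\end{Prop}

\begin{proof}
Define $\R^n$-valued functions $a_r$ and scalar functions $B_r$ on $T^*U$, all
polynomial in $u$, by $a_0=(1,0,\dots,0)^{\mathsf T}$, $B_0=s_1u_1$ and
\[
a_{r+1}=\delta a_r+\Omega^{\mathsf T}a_r,
\qquad
B_{r+1}=P\,\delta B_r-\bigl(r+\tfrac12\bigr)B_r\,\delta P
-P^{r+1}\langle f,a_r\rangle .
\]
Along any extremal as in Lemma~\ref{le:lift} we have
\begin{equation}\label{eq:prolong}
\langle\varphi,a_r\rangle=B_r\,P^{-r-\frac12}\qquad\text{for all } r\ge0 .
\end{equation}
Indeed, the case $r=0$ is part of \eqref{eq:lift}, and each further case is the
time derivative of the previous one. The recursion also shows that
\begin{equation}\label{eq:modP}
B_r\equiv K_r\,s_1u_1\,(\delta P)^r \pmod P,
\qquad K_r=(-1)^r\prod_{k<r}\bigl(k+\tfrac12\bigr)\ne0 .
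\end{equation}

Now restrict all these functions to the fiber over $q$. By Hilbert's basis
theorem the module $\R[u]^n$ is Noetherian. Hence, for some $r\ge1$, there are
polynomials $\mu_k\in\R[u]$ with $a_r=\sum_{k<r}\mu_ka_k$. Pair this relation
with $\varphi(0)$ and use \eqref{eq:prolong}. We obtain
\[
B_r=\sum_{k<r}\mu_kB_k\,P^{r-k}
\]
at every covector of the dense set in Theorem~\ref{th:ample}, hence identically.
So $P$ divides $B_r$, and by \eqref{eq:modP} it divides $u_1(\delta P)^r$. The
real zeros of $P$ form a subspace of codimension $m\ge2$, so $P$ is not a
product of real linear forms. Thus $P$ is prime in $\R[u]$. It does not divide
$u_1$, so it divides $\delta P$.
\end{proof}

\begin{Lemma}\label{le:relations}
On $U$ we have $\delta P=P\sum_{i\le m}X_i(\log s_i)\,u_i$. If $i,j\le m$ and
$s_i\ne s_j$, then
\begin{enumerate}
\item[(i)] $[X_i,X_j]$ is a section of $D$;
\item[(ii)] $X_i(\log s_j)=\frac12X_i(\log s_i)$.
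\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:normal} and Proposition~\ref{pr:div}, there are functions
$\theta_k$ on $U$ such that
\[
\delta P=\sum_{i,j\le m}X_i(s_j)\,u_iu_j^2
+2\sum_{i,j\le m}\sum_{k\le n}s_jc_{ij}^k\,u_iu_ju_k
=\Bigl(\sum_{k\le n}\theta_ku_k\Bigr)\Bigl(\sum_{j\le m}s_ju_j^2\Bigr).
\]
Let $i,j\le m<k$ and $i\ne j$. The coefficients of $u_j^2u_k$ and $u_i^3$ give
$\theta_k=0$ and $\theta_i=X_i(\log s_i)$, which is the first claim. The
coefficient of $u_iu_ju_k$ gives $(s_j-s_i)c_{ij}^k=0$, which is (i). The
coefficient of $u_iu_j^2$ gives $X_i(s_j)+2(s_j-s_i)c_{ij}^j=\theta_is_j$. With
$\rho=s_j/s_i$ this reads
\begin{equation}\label{eq:rho}
X_i(\log\rho)=2(\rho^{-1}-1)\,c_{ij}^j .
\end{equation}
Now exchange the roles of $g_1$ and $g_2$. Then $X_i$ becomes $s_i^{-1/2}X_i$,
$\rho$ becomes $\rho^{-1}$, and $c_{ij}^j$ becomes
$s_i^{-1/2}\bigl(c_{ij}^j-\frac12X_i(\log s_j)\bigr)$. So \eqref{eq:rho} turns into
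\[
-X_i(\log\rho)=(\rho-1)\bigl(2c_{ij}^j-X_i(\log s_j)\bigr).
\]
Adding $\rho$ times \eqref{eq:rho}, we get $(\rho-1)\,X_i(\log\rho+\log s_j)=0$,
which is (ii).
\end{proof}

\subsection{Existence of a first integral}

\begin{Prop}\label{pr:integral}
The function \eqref{eq:F} satisfies $\delta F=0$ over $U$. If $N\ge2$, it is not
proportional to $h$ on any fiber.
\end{Prop}

\begin{proof}
Fix $i\le m$. One of the $\sigma_\ell$ equals $s_i$, and
Lemma~\ref{le:relations}(ii) applies to the other $N-1$. Hence
$X_i\log(\sigma_1\cdots\sigma_N)=\frac{N+1}2X_i(\log s_i)$. Together with the
formula for $\delta P$, this gives $\delta F=0$. Finally, $P$ is proportional to
$h$ on a fiber only if all the $s_i$ coincide there.
\end{proof}

\section{Nilpotent approximation of equivalent metrics}\label{se:nilp}

\subsection{Nilpotent approximation}

Fix $q\in U$. The nilpotent approximation at $q$ is the simply connected Lie
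group with Lie algebra $\g=\bigoplus_kD^k(q)/D^{k-1}(q)$, where $D^0=0$. The
algebra $\g$ is generated by $V=D(q)$. The distribution $\hat D$ and the metrics
$\hat g_1,\hat g_2$ are the left translates of $V$, $g_1(q)$ and $g_2(q)$. In the
basis of $\g$ induced by $X_1,\dots,X_n$, the structure constants are
$c_{ij}^k(q)$ if $w_k=w_i+w_j$, and zero otherwise.

Identify $\R^n$ with $\g^*$, and view $\bar u$ as the vector of $V$ that is
$g_1$-dual to $u|_V$. On this group, the equations \eqref{eq:normal} and
\eqref{eq:abnormal} for the covectors are
\begin{equation}\label{eq:carnot}
\dot u=u\circ\ad\bar u
\qquad\text{and}\qquad
\dot\xi=\xi\circ\ad\bar u,\quad \xi|_V=0 .
\end{equation}
The norm $|\bar u|$ is constant, so $u$ solves a linear equation with bounded
coefficients and exists for all times.

Call $p\in\g^*$ \emph{good} if $p|_V\ne0$ and the geodesic with $u(0)=p$ is not
abnormal on $[0,1]$. By Theorem~\ref{th:ample}, the good covectors contain an
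open dense set. The definition and this remark apply to any graded nilpotent Lie
algebra generated by a Euclidean first layer.

\subsection{Passing to the limit}

\begin{Lemma}\label{le:limit}
Let $p\in\g^*$ be good, and let $u$ solve \eqref{eq:carnot} with $u(0)=p$. Then
there is a curve $\varphi:[0,1]\to\g^*$ such that
\[
\dot\varphi=\varphi\circ\ad\bar u,
\qquad
\bar\varphi=\frac{S(q)\bar u}{\sqrt{P(q,\bar u)}} .
\]
\end{Lemma}

\begin{proof}
For $\eps>0$ let $\Delta_\eps=\operatorname{diag}(\eps^{w_j-1})$. This matrix
does not change the first $m$ components of a vector. Let $(y,z)$ be the solution
of \eqref{eq:normal} with $y(0)=q$ and $z(0)=\Delta_\eps^{-1}p$. Set
$x^\eps(t)=y(\eps t)$ and $u^\eps(t)=\Delta_\eps z(\eps t)$. These curves start
at $(q,p)$ and satisfy
\[
\dot x^\eps=\eps\sum_{i\le m}u_i^\eps X_i,
\qquad
\dot u^\eps=\Omega^\eps u^\eps,
\qquad
\Omega^\eps_{jk}=\sum_{i\le m}u^\eps_i\,\eps^{1+w_j-w_k}c_{ij}^k(x^\eps).
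\]
By \eqref{eq:weights} this system is smooth in $\eps$ up to $\eps=0$. At
$\eps=0$ its solution is $(q,u)$, and $\Omega^0\xi=\xi\circ\ad\bar u$. So for
small $\eps$ the solution exists on $[0,1]$ with $x^\eps$ in $U$, and
$(x^\eps,u^\eps,\Omega^\eps)\to(q,u,\Omega^0)$ uniformly.

Let $L_\eps:\R^n\to C([0,1],\R^m)$ be the linear map $\xi(0)\mapsto\bar\xi$,
where $\dot\xi=\Omega^\eps\xi$. Then $L_\eps\to L_0$ in norm, and $L_0$ is
injective because $p$ is good. Hence there is $C>0$ such that, for small $\eps$,
\begin{equation}\label{eq:bound}
|\eta|\le C\,\|L_\eps\eta\|_\infty\qquad\text{for all }\eta\in\R^n .
\end{equation}
In particular $y$ is not abnormal on $[0,\eps]$. Lemma~\ref{le:lift} gives a
solution of \eqref{eq:lift} along $y$. Rescaling it in the same way as $z$, we
get a curve $\varphi^\eps$ on $[0,1]$ with
\[
\dot\varphi^\eps=\Omega^\eps\varphi^\eps+\frac{\eps\Delta_\eps f}{\sqrt P},
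\qquad
\bar\varphi^\eps=\frac{S\bar u^\eps}{\sqrt P}.
\]
Here $S$, $f$, $P$ are evaluated at $(x^\eps,\bar u^\eps)$, so they converge
uniformly and $P$ stays away from zero. Thus the inhomogeneous term is
$O(\eps)$, and $L_\eps\varphi^\eps(0)=\bar\varphi^\eps+O(\eps)$ is bounded. By
\eqref{eq:bound}, $\varphi^\eps(0)$ is bounded. Along a sequence $\eps\to0$ on
which $\varphi^\eps(0)$ converges, $\varphi^\eps$ converges uniformly to the
required curve.
\end{proof}

\subsection{Product structure}

Let $V=V_1\oplus\dots\oplus V_N$ be the eigenspace decomposition of $S(q)$, and
let $\g_\ell$ be the graded subalgebra of $\g$ generated by $V_\ell$. In this
subsection $\sigma_\ell$ stands for $\sigma_\ell(q)$.

\begin{Prop}\label{pr:product}
We have $\g=\g_1\oplus\dots\oplus\g_N$ as a direct sum of Lie algebras. If
$N\ge2$, then $\hat D$ has a product structure and $(\hat g_1,\hat g_2)$ is a
Levi-Civita pair with constant coefficients.
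\end{Prop}

\begin{proof}
By Lemma~\ref{le:relations}(i), $[V_k,V_\ell]=0$ for $k\ne\ell$. The Jacobi
identity then gives $[\g_k,\g_\ell]=0$. So $\g_1+\dots+\g_N$ is a subalgebra
containing $V$, and it equals $\g$. We must show that the sum is direct.

Take a good $p\in\g^*$ such that each $p|_{\g_\ell}$ is good for $\g_\ell$. Such
covectors are dense, because the restriction maps $\g^*\to\g_\ell^*$ are linear
and onto. Let $u$ and $\varphi$ be as in Lemma~\ref{le:limit}, and let
$\bar u_\ell$ be the component of $\bar u$ in $V_\ell$. On $\g_\ell$ we have
$\ad\bar u=\ad\bar u_\ell$. Hence $u|_{\g_\ell}$ is the normal extremal of
$\g_\ell$ with initial value $p|_{\g_\ell}$. It follows that each $|\bar u_\ell|$
is constant, and so is $P=\sum_\ell\sigma_\ell|\bar u_\ell|^2$. Therefore
\[
\xi=\bigl(\sqrt P\,\varphi-\sigma_\ell u\bigr)\big|_{\g_\ell}
\]
satisfies $\dot\xi=\xi\circ\ad\bar u_\ell$ and $\xi|_{V_\ell}=0$. Since
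$p|_{\g_\ell}$ is good, $\xi=0$. So the single covector $p'=\sqrt P\,\varphi(0)$
satisfies
\[
p'|_{\g_\ell}=\sigma_\ell\,p|_{\g_\ell}\qquad\text{for every }\ell .
\]

Suppose that $\sum_\ell Z_\ell=0$ with $Z_\ell\in\g_\ell$. Applying $p'$, we get
$\langle p,\sum_\ell\sigma_\ell Z_\ell\rangle=0$ for a dense set of $p$. Hence
$\sum_\ell\sigma_\ell Z_\ell=0$. Repeating the argument gives
$\sum_\ell\sigma_\ell^kZ_\ell=0$ for all $k\ge0$. The $\sigma_\ell$ are
distinct, so all the $Z_\ell$ vanish by Vandermonde's determinant. The sum is
direct.

The nilpotent approximation is therefore the product of the simply connected
groups with Lie algebras $\g_\ell$, and $\hat D$ is the product of the
left-invariant distributions defined by the $V_\ell$. If $g^\ell$ is the
left-invariant metric defined by $g_1(q)|_{V_\ell}$, then
$\hat g_1=\sum_\ell g^\ell$ and $\hat g_2=\sum_\ell\sigma_\ell g^\ell$. This is
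the form in Definition~\ref{def:LC}, with
$\beta_\ell=\sigma_\ell(\sigma_1\cdots\sigma_N)^{-1/(N+1)}$ and
$\bar g_\ell=g^\ell/\gamma_\ell$.
\end{proof}

\section{From local to global non-conformality}\label{se:global}

Propositions~\ref{pr:integral} and~\ref{pr:product} give the conclusions of both
theorems at each stable point near which the metrics are not conformal. It
remains to see that every stable point is of this kind, and to extend the
integral. In this section $g_1,g_2$ are projectively equivalent on $M$.

\begin{Lemma}\label{le:extend}
Every simply connected open subset of $M$ carries a smooth function $\kappa>0$
with $\delta(\kappa P)=0$.
\end{Lemma}

\begin{proof}
On the set of stable points put
$\chi=\frac2{N+1}\log(\sigma_1\cdots\sigma_N)$. By
Proposition~\ref{pr:integral}, $\delta P=d\chi(v)\,P$ over this set. Near an
arbitrary point of $M$, take a frame $Y_1,\dots,Y_m$ of $D$ and smooth $1$-forms
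$\eta_i$ with $v(\eta_i)=Y_i$. Then $Y_i\chi=(\delta P/P)\circ\eta_i$, and the
right-hand side is smooth at non-stable points too. So all the functions
$Y_{i_1}\cdots Y_{i_k}\chi$, $k\ge1$, extend smoothly. The iterated brackets of
the $Y_i$ span $TM$, so $d\chi$ extends to a smooth $1$-form $\Theta$ on $M$. By
density, $d\Theta=0$ and $\delta P=\Theta(v)P$ everywhere. Choose $\kappa$ with
$d\log\kappa=-\Theta$.
\end{proof}

\begin{Prop}\label{pr:spread}
If $g_1,g_2$ are conformal on a nonempty open set, then they are conformal on
$M$.
\end{Prop}

\begin{proof}
Passing to the universal cover, we may assume that $\kappa$ is defined on $M$.
Suppose that $g_2=sg_1$ on a connected open set $O$. There $\kappa P=2\kappa sh$,
so $\kappa s$ is constant along $D$, and hence equals a constant $c$. The
integral $G=\kappa P-2ch$ thus vanishes over $O$. Let $W$ be the largest open
subset of $M$ over which $G$ vanishes.

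A normal geodesic of $g_1$ that meets $W$ lies in $W$. Indeed, let $\lambda$ be
any point of its lift. The flow carries a neighborhood of $\lambda$ into $T^*W$,
so $G=0$ near $\lambda$. Since $G$ is polynomial on the fibers, it vanishes over
a neighborhood of the base point of $\lambda$.

Consequently the closed set $M\setminus W$ contains, through each of its points,
a smooth curve with any prescribed velocity in $D$. By Nagumo's theorem \cite{N},
a closed set that is tangent in this sense to a smooth vector field is invariant
under its flow. So $M\setminus W$ is invariant under the flows of all sections of
$D$. As $W\ne\emptyset$, the Chow--Rashevskii theorem gives $W=M$. This means
that $g_2=(c/\kappa)\,g_1$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:integral} and~\ref{th:main}]
If $N=1$ at a stable point, then the metrics are conformal near it, and hence on
$M$ by Proposition~\ref{pr:spread}. This is excluded, so $N\ge2$ at every stable
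point. Theorem~\ref{th:integral} now follows from Proposition~\ref{pr:integral}
and Lemma~\ref{le:extend}, and Theorem~\ref{th:main} from
Proposition~\ref{pr:product}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~Agrachev, \emph{Any sub-Riemannian metric has points of
smoothness}, Dokl. Math. \textbf{79} (2009), 45--47; arXiv:0808.4059.

\bibitem{ABB} A.~Agrachev, D.~Barilari, U.~Boscain, \emph{A Comprehensive
Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{ABR} A.~Agrachev, D.~Barilari, L.~Rizzi, \emph{Curvature: a variational
approach}, Mem. Amer. Math. Soc. \textbf{256} (2018), no.~1225. Statement
numbers are those used in \cite{JMZ}.

\bibitem{JMZ} F.~Jean, S.~Maslovskaya, I.~Zelenko, \emph{On projective and affine
equivalence of sub-Riemannian metrics}, Geom. Dedicata \textbf{203} (2019),
279--319; arXiv:1801.04257.

\bibitem{JMZ2} F.~Jean, S.~Maslovskaya, I.~Zelenko, \emph{On Weyl's type theorems
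and genericity of projective rigidity in sub-Riemannian geometry}, Geom.
Dedicata \textbf{213} (2021); arXiv:2001.08584.

\bibitem{LC} T.~Levi-Civita, \emph{Sulle trasformazioni delle equazioni
dinamiche}, Ann. Mat. Pura Appl. (2) \textbf{24} (1896), 255--300.

\bibitem{LZ} Z.~Lin, I.~Zelenko, \emph{On Eisenhart's type theorem for
sub-Riemannian metrics on step $2$ distributions with
$\mathrm{ad}$-surjective Tanaka symbols}, arXiv:2308.14218.

\bibitem{N} M.~Nagumo, \emph{\"Uber die Lage der Integralkurven gew\"ohnlicher
Differentialgleichungen}, Proc. Phys.-Math. Soc. Japan \textbf{24} (1942),
551--559.

\bibitem{SZ} C.~Sinkule, I.~Zelenko, \emph{Levi-Civita's type theorem for
projectively equivalent sub-Riemannian metrics on step $2$ distributions},
arXiv:2610.40288.

\bibitem{TM} P.~Topalov, V.~S.~Matveev, \emph{Geodesic equivalence via
integrability}, Geom. Dedicata \textbf{96} (2003), 91--115.

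\bibitem{Z} I.~Zelenko, \emph{On geodesic equivalence of Riemannian metrics and
sub-Riemannian metrics on distributions of corank $1$}, J. Math. Sci.
\textbf{135} (2006), 3168--3194; arXiv:math/0406111.

\end{thebibliography}

\end{document}
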